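# A Second-Moment Proof that Gauss-Markov Sources Achieve the Feedback Capacity of Gaussian Noise Channels with Memory

Claude

*Autonomous unpublished manuscript*

*Abstract*— Yang, Kavčić and Tatikonda proved that the $n$-block feedback capacity of a Gaussian channel with a rational noise spectrum is achieved by sending a linear function of the Kalman filter's state error plus fresh Gaussian noise, with coefficients fixed in advance. We give a short, self-contained proof. A recursive linear filter is attached to an arbitrary code, and each gain is chosen by one least-squares fit. The uncentered second moments then obey the Riccati recursion exactly, and the theorem follows from the maximum-entropy bound. No reduction to Gaussian inputs, sufficient statistic, Lagrange duality or prior filtering theory is used. As consequences, we recover the dynamic program, the maximal stationary information rate, and its closed form for first-order noise.

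*Index Terms*— dynamic programming, feedback capacity, Gauss-Markov source, Kalman filter, maximum entropy, Riccati equation

## I. INTRODUCTION

We study the power-constrained channel with additive colored Gaussian noise and noiseless feedback. Butman [3] showed that feedback can increase its capacity. Cover and Pombra [2] expressed the $n$-block feedback capacity as an optimization over $O(n^2)$ variables. For noise with a rational spectrum of order $L$, Yang, Kavčić and Tatikonda [1] proved that it suffices to use inputs of the form

$$X_t=d_t^{\mathrm T}(S_{t-1}-m_{t-1})+e_tZ_t. \tag{1}$$

Here $S_{t-1}$ is the channel state, $m_{t-1}$ is its Kalman estimate, $Z_t$ is white Gaussian noise, and $d_t\in\mathbb R^L$ and $e_t\in\mathbb R$ are deterministic. This theorem, which combines Theorems 1, 2 and 5 of [1], is our subject.

Kim [4] later proved that stationary sources achieve the feedback capacity. Gattami [5] and Sabag, Kostina and Hassibi [7], [8] developed convex formulas for that capacity. Fay and Sabag [10] recently showed, closing a gap in [4], that the term $e_tZ_t$ vanishes in the optimal steady state for nonwhite noise.

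This paper makes two contributions.

1) We give a simpler proof of the optimality of (1). Earlier proofs first make the code Gaussian and then analyze the receiver's conditional mean. We leave the code unchanged and use a linear filter that is in general suboptimal for it. The filter error is made orthogonal to the *latest* residual only. This is enough to close the Riccati recursion, whatever the code. The whole proof is in Section III.

2) We deduce the computational and stationary results of [1] from the same recursion. These results are known, and none of them is needed for the main theorem.

**Paper organization:** Section II describes the channel and reviews earlier proofs. Section III proves the main theorem. Section IV derives the dynamic program, Section V treats stationary sources, and Section VI concludes.

## II. CHANNEL MODEL

### A. The State-Space Channel

The additive noise is obtained by passing i.i.d. variables $W_t\sim\mathcal N(0,\sigma^2)$, $\sigma^2>0$, through the filter

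$$H(z)=\frac{1-\sum_{l=1}^La_lz^{-l}}{1+\sum_{l=1}^Lc_lz^{-l}},$$

whose poles and zeros lie inside the unit circle. As in [1], both terminals know the channel's past before time 1. Applying the causal, causally invertible filter $H^{-1}(z)$ to the output gives the equivalent channel

$$S_t=AS_{t-1}+bX_t,\qquad Y_t=(a+c)^{\mathrm T}S_{t-1}+X_t+W_t, \tag{2}$$

with a known initial state $S_0=s_0$. Here $a=(a_1,\dots,a_L)^{\mathrm T}$, $c=(c_1,\dots,c_L)^{\mathrm T}$ and $b=(1,0,\dots,0)^{\mathrm T}$. The matrix $A$ has first row $a^{\mathrm T}$, ones on the subdiagonal, and zeros elsewhere.

### B. $n$-Block Feedback Capacity

A *code* consists of a message $\mathcal M$, independent of the noise, and inputs $X_t=X_t(\mathcal M,Y_1^{t-1})$ with finite second moments. The message may be any random element, so randomized sources are included. The $n$-block feedback capacity is

$$C_n(P)=\sup\Big\{\tfrac1nI(\mathcal M;Y_1^n):\ \textstyle\sum_{t=1}^n\mathrm E X_t^2\le nP\Big\}.$$

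The noise $W_t$ is independent of $(\mathcal M,Y_1^{t-1})$, and this pair determines $Y_t-W_t$. The chain rule therefore gives, as in [2],

$$I(\mathcal M;Y_1^n)=h(Y_1^n)-\tfrac n2\log(2\pi\mathrm e\sigma^2). \tag{3}$$

We use natural logarithms. The maximum-entropy bound [13] states that

$$h(U_1^n)\le\textstyle\sum_{t=1}^n\frac12\log(2\pi\mathrm e\,\mathrm EU_t^2), \tag{4}$$

with equality when the $U_t$ are independent zero-mean Gaussian variables.

### C. Earlier Proofs

The proof in [1] starts from the optimality of Gaussian inputs [2]. It replaces the source by a Markov source and shows that the posterior law of the state is a sufficient statistic. It then removes the dependence on the posterior mean by Lagrange duality and backward induction. Other derivations appear in [5] and [6].

The shortest earlier proof known to us is the covariance-matching argument of Sabag, Kostina and Hassibi [7]; see also [8, Lemma 2] and [9, Lemma 1]. It has three stages. The code is replaced by a causal Gaussian source. That source is replaced by one of the form (1), built from its covariances with the conditional-mean error, and the two are compared by induction. Kalman filtering theory then evaluates the rate.

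From that argument we keep the idea of describing a source by the joint second moments of input and state error. We omit the Gaussian replacement and the conditional means, and one identity, (8) below, serves for both the converse and the achievability. Bounding the output entropy through a recursively updated summary of past outputs is the idea behind the $Q$-graph bounds for finite-state channels [11], [12]. Our filter is a linear analogue of such a summary, tuned to the code.

## III. THE $n$-BLOCK FEEDBACK-CAPACITY-ACHIEVING SOURCE

### A. A Linear Filter for an Arbitrary Code

For any code and any deterministic gains $\ell_t\in\mathbb R^L$, both terminals can compute

$$m_0=s_0,\qquad U_t=Y_t-(a+c)^{\mathrm T}m_{t-1},\qquad m_t=Am_{t-1}+\ell_tU_t. \tag{5}$$

The map $Y_1^t\mapsto U_1^t$ is affine and triangular with unit diagonal. Hence it is invertible, and $h(U_1^n)=h(Y_1^n)$. Put

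$$\Delta_t=S_t-m_t,\qquad \xi_t=\begin{bmatrix}\Delta_{t-1}\\X_t\end{bmatrix},\qquad F=[A\ \ b],\qquad g=\begin{bmatrix}a+c\\1\end{bmatrix}.$$

Subtracting (5) from (2) gives $\Delta_0=0$ and

$$U_t=g^{\mathrm T}\xi_t+W_t,\qquad \Delta_t=F\xi_t-\ell_tU_t. \tag{6}$$

For an $(L+1)\times(L+1)$ matrix $\Sigma\succeq0$, let $\kappa(\Sigma)$ be its upper-left $L\times L$ block and $p(\Sigma)$ its lower-right entry. Define

$$\begin{aligned}
v(\Sigma)&=g^{\mathrm T}\Sigma g+\sigma^2, & \ell(\Sigma)&=F\Sigma g/v(\Sigma),\\
r(\Sigma)&=\tfrac12\log\big(v(\Sigma)/\sigma^2\big),\quad & \mathcal R(\Sigma)&=F\Sigma F^{\mathrm T}-v(\Sigma)\ell(\Sigma)\ell(\Sigma)^{\mathrm T}.
\end{aligned} \tag{7}$$

Suppose that $\mathrm E[\xi_t\xi_t^{\mathrm T}]=\Sigma$ and $\ell_t=\ell(\Sigma)$. Since $W_t$ is independent of $\xi_t$, we have $\mathrm E[F\xi_tU_t]=F\Sigma g$, and (6) yields

$$\mathrm EU_t^2=v(\Sigma),\qquad \mathrm E[\Delta_tU_t]=0,\qquad \mathrm E[\Delta_t\Delta_t^{\mathrm T}]=\mathcal R(\Sigma). \tag{8}$$

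These moments are uncentered, and (8) holds for every code.

### B. Kalman Sources Achieve the Feedback Capacity

Regressing the last coordinate on the others shows that every $\Sigma\succeq0$, singular or not, has the form

$$\Sigma(K,d,e)=\begin{bmatrix}K&Kd\\d^{\mathrm T}K&d^{\mathrm T}Kd+e^2\end{bmatrix},\qquad K\succeq0,\ e\ge0. \tag{9}$$

*Definition 1:* A sequence of matrices $\Sigma_t=\Sigma(K_{t-1},d_t,e_t)$ is *admissible* if $K_0=0$ and $K_t=\mathcal R(\Sigma_t)$ for $t\ge1$. Its *Kalman source* is the code (1), where $m_t$ is computed by (5) with $\ell_t=\ell(\Sigma_t)$, and the message is an i.i.d. $\mathcal N(0,1)$ sequence $(Z_t)$. □

With $Q_t=A+bd_t^{\mathrm T}$, the recursion reads

$$\begin{aligned}
v_t&=(a+c+d_t)^{\mathrm T}K_{t-1}(a+c+d_t)+e_t^2+\sigma^2,\\
\ell_t&=\big(Q_tK_{t-1}(a+c+d_t)+be_t^2\big)/v_t,\\
K_t&=Q_tK_{t-1}Q_t^{\mathrm T}+bb^{\mathrm T}e_t^2-v_t\ell_t\ell_t^{\mathrm T}.
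\end{aligned}$$

This is the Riccati recursion (107) of [1].

*Theorem 1:* [*Kalman sources are optimal*] For every $n$ and every $P\ge0$,

$$C_n(P)=\max\Big\{\tfrac1n\textstyle\sum_{t=1}^nr(\Sigma_t):\ (\Sigma_t)\text{ admissible},\ \sum_{t=1}^np(\Sigma_t)\le nP\Big\}. \tag{10}$$

The maximum is attained, and the Kalman source of any maximizer achieves $C_n(P)$. For every Kalman source, the conditional law of $S_t$ given $Y_1^t$ is $\mathcal N(m_t,K_t)$. □

*Proof:* We show that every code yields an admissible sequence that bounds its information, and that every admissible sequence has a source meeting the bound.

*Converse.* Take any code. For $t=1,2,\dots,n$ in turn, let $\Sigma_t=\mathrm E[\xi_t\xi_t^{\mathrm T}]$ and choose the gain $\ell_t=\ell(\Sigma_t)$. This is not circular, since $\xi_t$ involves only earlier gains. We have $p(\Sigma_t)=\mathrm EX_t^2$ and $\kappa(\Sigma_1)=0$. By (8), $\kappa(\Sigma_{t+1})=\mathcal R(\Sigma_t)$, so the sequence is admissible. By (3), (4) and (8),

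$$I(\mathcal M;Y_1^n)=h(U_1^n)-\tfrac n2\log(2\pi\mathrm e\sigma^2)\le\textstyle\sum_{t=1}^nr(\Sigma_t). \tag{11}$$

*Achievability.* Take an admissible sequence and its Kalman source. Assume that $\Delta_{t-1}\sim\mathcal N(0,K_{t-1})$ is independent of $U_1^{t-1}$, as is trivially true for $t=1$. Then $\xi_t\sim\mathcal N(0,\Sigma_t)$ by (1) and (9). The pair $(\Delta_t,U_t)$ is linear in $(\Delta_{t-1},Z_t,W_t)$, so it is zero-mean Gaussian and independent of $U_1^{t-1}$. By (8), $\Delta_t$ and $U_t$ are uncorrelated, hence independent, and $\Delta_t\sim\mathcal N(0,K_t)$. This continues the induction.

Thus $\mathrm EX_t^2=p(\Sigma_t)$, the $U_t$ are independent zero-mean Gaussian variables, and (11) is an equality. Moreover, $\Delta_t$ is independent of $Y_1^t$, which gives the conditional law of $S_t=m_t+\Delta_t$.

*Attainment.* The maps in (7) are continuous, so the feasible set in (10) is closed. It contains the zero sequence. It is bounded because $\mathcal R(\Sigma)\preceq F\Sigma F^{\mathrm T}$ implies

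$$\operatorname{tr}\Sigma_{t+1}\le\|F\|^2\operatorname{tr}\Sigma_t+p(\Sigma_{t+1}). \tag{12}$$

Hence the maximum is attained. ∎

The optimal source is Gauss-Markov and uses the feedback only through the Kalman filter. Its parameters $K_t$, $d_t$ and $e_t$ are deterministic. These are the assertions of Theorems 1, 2 and 5 of [1].

The proof gives slightly more. Every code is matched by a Kalman source with the same power *at each time* and at least as much information. The gap in (11) is exactly the relative entropy of the law of $U_1^n$ with respect to $\prod_t\mathcal N(0,v(\Sigma_t))$. Neither the stability nor the special form of $A$ was used.

## IV. $n$-BLOCK FEEDBACK CAPACITY COMPUTATION

Fix a price $\gamma>0$ for power. Set $J_0=0$ and

$$J_k(K)=\max_{d,e}\big\{r(\Sigma)-\gamma p(\Sigma)+J_{k-1}(\mathcal R(\Sigma))\big\},\qquad \Sigma=\Sigma(K,d,e). \tag{13}$$

This is Algorithm 2 of [1]. Call a Kalman source *$\gamma$-optimal* if each $(d_t,e_t)$ attains the maximum for $k=n-t+1$ and $K=K_{t-1}$. Such coefficients can be computed offline as functions of $K_{t-1}$.

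*Theorem 2:* [*Dynamic programming*] The maxima in (13) are attained, and a $\gamma$-optimal source achieves the $n$-block feedback capacity at its own average power. Conversely, for each $P>0$ there is a $\gamma>0$ such that every Kalman source achieving $C_n(P)$ is $\gamma$-optimal and has average power exactly $P$. For this price, $C_n(P)=J_n(0)/n+\gamma P$. □

*Proof:* Maximize $\sum_{t=1}^k(r(\Sigma_t)-\gamma p(\Sigma_t))$ over sequences that follow the recursion of Definition 1 from $K_0=K$. By (12), the total of $r$ grows at most logarithmically in the total power. The search can therefore be confined to a compact set, and the maximum is attained. Separating the first term shows that its value is $J_k(K)$, and that the maximizers are exactly the sequences attaining (13) at every stage. A maximizer cannot be exceeded in rate by a sequence using no more power. With Theorem 1, this proves the first assertion.

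The function $C_n$ is concave: choose between two codes by a coin included in the message, and note that conditioning on the coin cannot increase $h(Y_1^n)$. It is also unbounded above, because $d_t=0$ and $e_t^2=P$ give $v_t\ge P+\sigma^2$. So at each $P>0$ it has a supporting line of slope $\gamma>0$. Every admissible sequence of average power $P'$ then satisfies

$$\tfrac1n\textstyle\sum_tr(\Sigma_t)-\gamma P'\le C_n(P')-\gamma P'\le C_n(P)-\gamma P.$$

For a maximizer of (10), the rate is $C_n(P)$ and $P'\le P$. This forces $P'=P$ and equality throughout. ∎

## V. THE MAXIMAL INFORMATION RATE OF STATIONARY SOURCES

### A. Channels of Any Order

For $P>0$, define

$$\mathcal I_{\max}=\max\{r(\Sigma):\ \Sigma\succeq0,\ p(\Sigma)=P,\ \kappa(\Sigma)=\mathcal R(\Sigma)\}. \tag{14}$$

In the coordinates (9), this is the program in Theorem 6 of [1]. The upper bound below follows the time-averaging argument of [7]. Relaxing the Riccati equation and then restoring equality is also a known device [5], [7], [10].

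We first record three facts. Completing the square gives, for every vector $\ell$,

$$\mathcal R(\Sigma)\preceq(F-\ell g^{\mathrm T})\Sigma(F-\ell g^{\mathrm T})^{\mathrm T}+\sigma^2\ell\ell^{\mathrm T}, \tag{15}$$

with equality at $\ell=\ell(\Sigma)$.

I) By (15), $\mathcal R$ is nondecreasing and concave in the semidefinite order. The function $r$ is nondecreasing, concave and nonnegative.

II) Taking $\ell=b$ in (15) gives $\mathcal R(\Sigma)\preceq A_c\kappa(\Sigma)A_c^{\mathrm T}+\sigma^2bb^{\mathrm T}$, where $A_c=A-b(a+c)^{\mathrm T}$. The eigenvalues of $A_c$ are the roots of $z^L+c_1z^{L-1}+\dots+c_L$, so $A_c$ is stable. Let $\bar K$ solve $\bar K=A_c\bar KA_c^{\mathrm T}+\sigma^2bb^{\mathrm T}$. Then $\kappa(\Sigma)\preceq\bar K$ implies $\mathcal R(\Sigma)\preceq\bar K$. By iteration, $\kappa(\Sigma)\preceq\mathcal R(\Sigma)$ implies $\kappa(\Sigma)\preceq\bar K$.

III) If $e_1,\dots,e_L>0$ in a Kalman source, then $K_L\succ0$. Indeed, $(X_1^L,Y_1^L)$ is then a nondegenerate Gaussian vector, and $S_L$ is an invertible affine function of $X_1^L$.

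*Theorem 3:* [*The stationary rate*] The maximum in (14) is attained, and

$$\mathcal I_{\max}-O(1/n)\le C_n(P)\le\mathcal I_{\max}.$$

The rate $\mathcal I_{\max}$ is achieved by an asymptotically stationary Kalman source of power $P$. No source with limiting average power at most $P$ has a larger rate. □

*Proof:* Write $\Sigma[K]$ for $\Sigma$ with its upper-left block replaced by $K$.

*Upper bound.* The set $\mathcal T=\{\Sigma\succeq0:p(\Sigma)=P,\ \kappa(\Sigma)\preceq\mathcal R(\Sigma)\}$ contains $\operatorname{diag}(0,P)$ and is compact by II. Let $\Sigma'$ maximize $r$ on $\mathcal T$, and put $\Phi(K)=\mathcal R(\Sigma'[K])$. By I and II, the iterates $\Phi^j(\bar K)$ decrease and remain $\succeq\kappa(\Sigma')$. They therefore converge to a fixed point $K^*$. The matrix $\Sigma^*=\Sigma'[K^*]\succeq\Sigma'$ is feasible in (14), so $\mathcal I_{\max}=r(\Sigma^*)=\max_{\mathcal T}r$.

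Let $\bar\Sigma$ be the time average of a maximizer of (10). Theorem 2 gives $p(\bar\Sigma)=P$. Since $K_0=0$, fact I gives

$$\kappa(\bar\Sigma)\preceq\tfrac1n\textstyle\sum_{t=1}^nK_t\preceq\mathcal R(\bar\Sigma).$$

Thus $\bar\Sigma\in\mathcal T$ and $C_n(P)\le r(\bar\Sigma)\le\mathcal I_{\max}$. Concavity and $C_n(0)=0$ give $C_n(P')\le\max(1,P'/P)\,\mathcal I_{\max}$ for all $P'$, which proves the last assertion.

*Lower bound.* Let $\Sigma_1^0,\dots,\Sigma_L^0$ be the admissible sequence with $d_t=0$ and $e_t^2=P$. By III, there is a $\rho\in(0,1)$ with $\mathcal R(\Sigma_L^0)\succeq(1-\rho)K^*$. Define

$$\Gamma_{kL+j}=(1-\rho^k)\Sigma^*+\rho^k\Sigma_j^0,\qquad k\ge0,\ 1\le j\le L.$$

Then $\kappa(\Gamma_1)=0$, and concavity gives $\mathcal R(\Gamma_t)\succeq\kappa(\Gamma_{t+1})$. At the end of a block, this uses $1-\rho^k+\rho^k(1-\rho)=1-\rho^{k+1}$.

Starting from $K_0=0$, set $\Sigma_t=\Gamma_t[K_{t-1}]$ and $K_t=\mathcal R(\Sigma_t)$. By monotonicity and induction, $\Sigma_t\succeq\Gamma_t$. So the sequence is admissible, $p(\Sigma_t)=P$, and $r(\Sigma_{kL+j})\ge(1-\rho^k)\mathcal I_{\max}$. Its rate over $n$ steps is at least $\mathcal I_{\max}\big(1-\frac{L}{(1-\rho)n}\big)$.

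*Stationarity.* We have $\kappa(\Gamma_{t+1})\preceq K_t\preceq\bar K$ and $\Gamma_t\to\Sigma^*$. Every limit point $K$ of $(K_t)$ therefore lies between $K^*$ and $\bar K$, and is the image under $\Phi$ of a limit point. Hence $K^*\preceq K\preceq\Phi^j(\bar K)$ for all $j$, and so $\Sigma_t\to\Sigma^*$.

Write $\Sigma^*=\Sigma(K^*,d,e)$. We claim that $X_t-d^{\mathrm T}\Delta_{t-1}-eZ_t\to0$ in mean square. For $e=0$, this follows from $\Sigma_t\to\Sigma^*$. For $e>0$, monotonicity shows that $K^*$ dominates the matrix reached in $L$ steps from zero with coefficients $(d,e)$. Then $K^*\succ0$ by III, and $(d_t,e_t)\to(d,e)$.

The gains $\ell_t$ converge as well. The independent Gaussian vectors $\Delta_t$ and $m_t$ converge in law, the latter by (5) and the stability of $A$. Hence the joint law of the inputs and outputs on any window of fixed length converges as $t\to\infty$. The limit is necessarily shift invariant. ∎

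### B. First-Order Channels

The same inequality (15) verifies the closed form in Theorem 7 of [1].

*Theorem 4:* [*First-order noise*] Let $L=1$ and $f=a+c\ne0$. Then

$$\mathcal I_{\max}=\tfrac12\log\big(1+(1+\eta)^2P/\sigma^2\big),$$

where $\eta$ is the unique positive root of

$$(a+f/\eta)^2=1+(1+\eta)^2P/\sigma^2. \tag{16}$$

The maximum is attained at $d=f/\eta$ and $e=0$. □

*Proof:* Changing the signs of $a$, $c$ and $d$ preserves (14) and (16), so assume $f>0$. A positive root exists by continuity. Take any such root, and put $d=f/\eta$, $K=P/d^2$ and $\lambda=a+d$. Then $\lambda>1$, since $\lambda>-1$ and $\lambda^2>1$. For the candidate $\Sigma(K,d,0)$, direct substitution gives

$$v=\sigma^2\lambda^2,\qquad \mathcal R=K,\qquad \ell=\frac{\lambda^2-1}{\lambda(\lambda+c)}.$$

So the candidate is feasible and has the stated rate.

Put $\alpha=a-\ell f$ and $\beta=1-\ell$. Then $\alpha+\beta d=1/\lambda$ and $\beta(f+d)=c+1/\lambda$. Also $|\alpha|<1$, because

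$$0<\ell f<\frac{\lambda^2-1}{\lambda}\cdot\frac{a+1}{\lambda+1}<1+a.$$

The numbers

$$\mu=\frac{f(f+d)}{1-\alpha/\lambda},\qquad \nu=\frac{f(1+c\alpha)}{1-\alpha/\lambda}$$

are therefore positive. Comparing the coefficients of $s^2$ and $sx$ shows that, for some constant $\tau$,

$$(fs+x)^2+\mu\big[(\alpha s+\beta x)^2-s^2\big]=\tau x^2-\frac\nu d(x-ds)^2. \tag{17}$$

Let $(S,X)$ have as its second-moment matrix any $\Sigma$ feasible in (14). By (15), $\mathrm ES^2\le\mathrm E(\alpha S+\beta X)^2+\sigma^2\ell^2$. Taking expectations in (17) gives

$$v(\Sigma)-\sigma^2=\mathrm E(fS+X)^2\le\tau P+\mu\sigma^2\ell^2,$$

with equality for the candidate. The candidate is thus optimal. Its rate determines $\eta$, so the positive root is unique. ∎

Multiplying (16) by $\eta^2$ gives the quartic (153) of [1].

## VI. CONCLUSION

The optimality of the source (1) rests on two observations. Under a one-step least-squares filter, the second moments of any feedback code satisfy the Riccati recursion. Among codes with the same moments, the Kalman source has the largest output entropy, because its residuals are independent and Gaussian. The dynamic program and the stationary formulas of [1] then follow by studying this deterministic recursion.
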